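# Ground states of the frustrated XY model at irrational flux: an a posteriori approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of the uniformly frustrated XY model when one of its couplings is weak. The result holds in every dimension, for almost every flux, and for every rational flux that is not a multiple of $1/2$. At irrational flux we obtain an analytic circle of staggered quasi-periodic vortex lattices, which slide without any energy barrier and carry the unique ground state measure. The proof rests on an *a posteriori* theorem: a quasi-periodic equilibrium is a global minimizer if one linear small divisor equation has a small solution. In the plane we also prove that the vortex lattice is pinned at dyadic fluxes, and that some arithmetic condition on the flux is necessary.

## 1 Introduction

The uniformly frustrated XY model describes an array of Josephson junctions in a magnetic field. On the square lattice its energy is

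$$
\sum_{n,m}\Big(1-\cos(\varphi_{n+1,m}-\varphi_{n,m})-\kappa\cos(\varphi_{n,m+1}-\varphi_{n,m}-2\pi f n)\Big),
$$

where $f$ is the flux per plaquette and $\kappa>0$ is the ratio of the couplings. The field forces a density $f$ of vortices, whose preferred spacing competes with that of the lattice.

The ground states are elementary for $f=0$ and $f=1/2$ [14]. For other rational fluxes, candidates were found numerically by Teitel and Jayaprakash [13] and analytically by Halsey [7]. The irrational case has been debated since Halsey suggested that the array is then a glass [8] (see also [5]). For $\kappa\neq1$, Yoshino, Nogawa and Kim observed that the vortices slide along the strong bonds, and they described low energy states by a formal expansion in the anisotropy [15, 16]. As far as we know, no ground state has been rigorously identified for any irrational $f$ and any $\kappa>0$.

The usual tools for incommensurate ground states do not apply here. Aubry–Mather theory [2, 11] and its extension to lattices [4] need a comparison principle, which frustration destroys. KAM theory produces quasi-periodic equilibria, but the proof that they minimize relies on the same principle [12]. For continuous layers, a staggered vortex lattice was predicted by Bulaevskii and Clem [3], and it was justified on a fixed period cell, for small coupling, by Alama, Berlinsky and Bronsard [1]. An irrational flux admits no period cell, and the discreteness of the layers brings in small divisors.

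We start instead from a candidate and look for a certificate of minimality. The certificate is a discrete divergence whose subtraction makes the energy density minimal at every site. This device is classical, both in the calculus of variations and for lattice systems [9]. The new point is its construction from the candidate and one linear cohomological equation. As in the *a posteriori* theorems of KAM theory [10], the hypotheses are finitely many inequalities on given functions.

Our purpose is to solve the ground state problem in this way for small $\kappa$. For almost every flux we prove that the ground state measure is unique and quasi-periodic, with an analytic hull function. Thus, in this regime, the array at zero temperature is a sliding crystal. The isotropic case $\kappa=1$ remains open, and we do not compute the threshold for $\kappa$.

The contents are as follows.

- Section 2 introduces the model in arbitrary dimension, and states and proves the *a posteriori* theorem.
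- Section 3 constructs the candidate by correcting an explicit approximate solution. No Diophantine condition is needed there.
- Section 4 solves the cohomological equation, and shows that its resonant part does not vanish at dyadic fluxes.
- Section 5 contains the main results, for irrational fluxes (Theorem 5.1), rational fluxes (Theorem 5.3) and generic fluxes (Theorem 5.4).

## 2 An a posteriori theorem for ground states of layered XY models

### 2.1 Lattice setting and ground states

Let $\nu\ge1$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. We write $[y]\in(-\pi,\pi]$ for the representative of $y\in\mathbb T$. The sites are $x=(n,m)\in\mathbb Z^\nu\times\mathbb Z$, where $m$ labels the layers. We fix a flux $f\in\mathbb R^\nu$, put $\omega=2\pi f$, and fix $\kappa>0$.

A configuration is a map $\varphi:\mathbb Z^{\nu+1}\to\mathbb T$. Its *bond variables* are

$$
v^j_{n,m}=\varphi_{n+e_j,m}-\varphi_{n,m}\quad(1\le j\le\nu),\qquad
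\chi_{n,m}=\varphi_{n,m+1}-\varphi_{n,m}-\omega\cdot n,
$$

and its energy density is

$$
h_{n,m}=\sum_j\big(1-\cos v^j_{n,m}\big)-\kappa\cos\chi_{n,m}.
$$

The bond variables determine $\varphi$ up to a constant, and they satisfy

$$
\chi_{n+e_j,m}=\chi_{n,m}-\omega_j+v^j_{n,m+1}-v^j_{n,m}. \tag{1}
$$

The set $\Omega$ of all bond configurations is compact and invariant under lattice translations.

We call $\varphi$ a *ground state* if $\sum_x(h_x(\varphi')-h_x(\varphi))\ge0$ for every $\varphi'$ that differs from $\varphi$ at finitely many sites. The *ground state energy* $e_0$ is the limit of $|\Lambda|^{-1}\min_\varphi\sum_{x\in\Lambda}h_x$ along large cubes $\Lambda$. A *ground state measure* is a translation invariant probability measure on $\Omega$ with mean energy $e_0$.

A *local function* $A$ is a bounded Borel function of finitely many bond variables, and $A_x$ is its translate to the site $x$. A *divergence* is an expression $\sum_u(F^u_{x+u}-F^u_x)$, where $u$ runs over the $\nu+1$ coordinate vectors and each $F^u$ is local.

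### 2.2 Hull functions and difference operators

For a function $F$ on $\mathbb T$ we denote the average by $\langle F\rangle$, and we set

$$
\partial_jF(\theta)=F(\theta-\omega_j)-F(\theta),\qquad
\partial_j^*F(\theta)=F(\theta+\omega_j)-F(\theta).
$$

The operator $\mathcal D=\sum_j\partial_j^*\partial_j$ multiplies the $k$-th Fourier coefficient by

$$
D_k=\sum_j|e^{ik\omega_j}-1|^2\le4\nu .
$$

We say that $F$ is *antiperiodic* if $F(\theta+\pi)=-F(\theta)$.

An antiperiodic *hull function* $U:\mathbb T\to\mathbb R$ defines the configurations

$$
\varphi^t_{n,m}=tm+\tfrac{\pi}{2}m(m-1)+U(t-\omega\cdot n+\pi m),\qquad t\in\mathbb T .
$$

Put $X(\theta)=\theta-2U(\theta)$ and $V_j=\partial_jU$. The bond variables of $\varphi^t$ are $\chi_{n,m}=X(\theta)$ and $v^j_{n,m}=V_j(\theta)$, evaluated at $\theta=t-\omega\cdot n+\pi m$. Note that

$$
X(\theta-\omega_j)=X(\theta)-\omega_j-2V_j(\theta). \tag{2}
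$$

These configurations are critical points of the energy when

$$
\sum_j\partial_j^*\sin(\partial_jU)=2\kappa\sin\theta\,\cos2U. \tag{3}
$$

Their mean energy, averaged over $t$, is

$$
\bar e=\Big\langle\sum_j(1-\cos V_j)-\kappa\cos X\Big\rangle .
$$

We will also use the cohomological equation

$$
\sum_j\partial_j^*E_j+P'=-\kappa\cos\theta\,\sin2U,\qquad \partial_jP=0\ \ (1\le j\le\nu),\qquad\langle P\rangle=0, \tag{4}
$$

whose unknowns $E_j$ and $P$ are $\pi$-periodic. We call $P$ the *pinning potential*.

Suppose that $X$ is a diffeomorphism of $\mathbb T$. To an *arbitrary* configuration we attach the phases $\theta_{n,m}=X^{-1}(\chi_{n,m})$. Omitting the index $n$, we define

$$
d_m=[\theta_m-\theta_{m-1}-\pi],\qquad
W^j_m=\tfrac12\big(V_j(\theta_m)-V_j(\theta_{m-1})\big),\qquad
p^j_m=[v^j_m-W^j_m],
$$

and the *defect*

$$
Q_m=\sum_j(p^j_m)^2+\kappa^2d_m^2+\Pi_m,\qquad \Pi_m=P(\theta_m)-\min P. \tag{5}
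$$

### 2.3 Statement of the a posteriori theorem

**Theorem 2.1.** *For every $M\ge1$ there are $\kappa_0,C>0$, depending only on $M$ and $\nu$, with the following property. Let $0<\kappa\le\kappa_0$ and assume:*

- **$H_1$** *The flux satisfies $D_1\ge1/M$ and $D_2\ge1/M$.*
- **$H_2$** *Equation (3) has an antiperiodic solution $U$ with*
$$\|U\|_{C^2}\le M\kappa,\qquad \Big\|\partial_j\Big(U-\frac{2\kappa}{D_1}\sin\theta\Big)\Big\|_{C^1}\le M\kappa^2 .$$
- **$H_3$** *Equation (4) has a solution with $\|E_j\|_{C^1}\le M\kappa^2$ and $\|P\|_{C^2}\le M\kappa^2$.*

*Let $\mathcal T\subset\mathbb T$ be the set of minimizers of $P$, and let $e_*=\bar e+\min P$. Then:*

1. *Each $\varphi^t$ with $t\in\mathcal T$ is a ground state. Every nontrivial change at finitely many sites strictly increases its energy.*
2. *We have $e_0=e_*$, and every ground state measure is carried by the bond variables of the $\varphi^t$, $t\in\mathcal T$.*
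3. *For every configuration and every cube $\Lambda$ of side $L$,*
$$\sum_{x\in\Lambda}h_x\ \ge\ e_*L^{\nu+1}+\frac1{8\pi^2\nu}\sum_{x\in\Lambda}Q_x-CL^\nu .$$

**Remark 2.2.** The competing configurations are unrestricted. They may have any number of vortices, and they need not be periodic or close to $\varphi^t$. The theorem does not list ground states that are invisible to invariant measures, such as interfaces.

### 2.4 Proof of the a posteriori theorem

In this subsection all constants depend only on $M$ and $\nu$, and $\kappa$ is so small that $1/2\le X'\le2$. We write $\bar Q_m=Q_{m-1}+Q_m+Q_{m+1}$.

**Lemma 2.3 (The Calibration Lemma).** *Under the hypotheses of Theorem 2.1, there is a divergence $\operatorname{div}F$, with $|F^u|\le C$, such that $r=h-e_*-\operatorname{div}F$ satisfies, for every configuration and at every site,*

$$
\frac{Q}{8\pi^2\nu}\le r\le C\bar Q .
$$

Two auxiliary results are needed first. One concerns the candidate, and the other concerns arbitrary configurations.

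**Lemma 2.4.** *Add to each $E_j$ a suitable constant of size $O(\kappa^2)$, and put $\Psi_j=\frac12\sin V_j+E_j$. Then there are zero-average functions $G_j$ on $\mathbb T$ with $G_j'(\theta)=\Psi_j(\theta+\omega_j)X'(\theta)$. Moreover,*

$$
\sum_j\big(1-\cos V_j+\partial_jG_j\big)-\kappa\cos X=\bar e+P+N, \tag{6}
$$

*where $N$ is antiperiodic and*

$$
N'=-2U'P'-2\sum_jE_jV_j'. \tag{7}
$$

*Proof.* We have $\langle\sin V_j\rangle=0$, $\langle X'\rangle=1$ and $X'-1=O(\kappa)$. Hence a constant of size $O(\kappa^2)$ makes the average of $\Psi_j(\theta+\omega_j)X'(\theta)$ vanish. This constant does not affect (4).

Equations (3) and (4) give

$$
\kappa\sin X=\kappa\sin\theta\cos2U-\kappa\cos\theta\sin2U=\sum_j\partial_j^*\Psi_j+P'.
$$

By (2), we have $(\partial_jG_j)'=-X'\partial_j^*\Psi_j-2\Psi_jV_j'$. The derivative of the left side of (6) is therefore

$$
\sum_j(\sin V_j-2\Psi_j)V_j'+X'P'=P'-2U'P'-2\sum_jE_jV_j'.
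$$

The last two terms are antiperiodic, so their sum has an antiperiodic primitive $N$. Taking averages identifies the remaining constant as $\bar e$. ∎

For an arbitrary configuration we put

$$
\sigma^j_m=\tfrac12\big(V_j(\theta_m)+V_j(\theta_{m-1})\big)=\tfrac12\big(V_j(\theta_m)-V_j(\theta_m-d_m)\big),
$$

$$
s^j_m=p^j_{m+1}-p^j_m+\sigma^j_{m+1}+\sigma^j_m .
$$

**Lemma 2.5.** *We have $|W^j_m|\le C\kappa$, $|\sigma^j_m|\le C\kappa|d_m|$, $(s^j_m)^2\le C(Q_m+Q_{m+1})$, and*

$$
X(\theta_{n+e_j,m})=X(\theta_{n,m}-\omega_j)+s^j_{n,m}. \tag{8}
$$

*In particular, $Q$ vanishes at all sites if and only if $\varphi-\varphi^t$ is constant for some $t\in\mathcal T$.*

*Proof.* The bounds follow from $H_2$. Since $W^j_m=V_j(\theta_m)-\sigma^j_m$ and $W^j_{m+1}=\sigma^j_{m+1}-V_j(\theta_m)$, we have

$$
v^j_{m+1}-v^j_m=s^j_m-2V_j(\theta_m)\pmod{2\pi}.
$$

Together with (1) and (2), this gives (8).

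If $Q\equiv0$, then $d$, $p$, $\sigma$ and $s$ vanish. Hence $\theta_{n,m}=t-\omega\cdot n+\pi m$ with $t\in\mathcal T$, and $v^j_{n,m}=V_j(\theta_{n,m})$. These are the bond variables of $\varphi^t$. The converse holds because $P$ is invariant under the shifts by $\omega_j$ and by $\pi$. ∎

*Proof of Lemma 2.3.* For local functions, we write $A\simeq A'$ if $A-A'$ is a divergence plus a term $O(\kappa\bar Q)$. Every local function is equivalent to each of its translates. Terms of size $\kappa p^2$, $\kappa s^2$, $\kappa^2|d||p|$ and $\kappa^3d^2$ are equivalent to zero. We omit the index $j$ when no confusion is possible, and quantities without a layer index are taken at $m$.

*Step 1: the terms linear in $p$.* Since $v=W+p$ modulo $2\pi$,

$$
1-\cos v=(1-\cos p)+(1-\cos W)+p\sin W+O(\kappa p^2). \tag{9}
$$

The function $G_j\circ X^{-1}$ has derivative $\Psi_j(X^{-1}(\cdot)+\omega_j)$, so its second derivative is $O(\kappa)$. By (8) and Taylor's formula,

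$$
0\simeq G_j(\theta_{n+e_j,m})-G_j(\theta_{n,m})\simeq\partial_jG_j(\theta_m)+\Psi_j(\theta_m)s^j_m. \tag{10}
$$

We translate the term $\Psi(\theta_m)(p_{m+1}+\sigma_{m+1})$ down by one layer and obtain

$$
\Psi(\theta_m)s_m\simeq-\big(\Psi(\theta_m)-\Psi(\theta_{m-1})\big)p+\big(\Psi(\theta_m)+\Psi(\theta_{m-1})\big)\sigma .
$$

Now $V(\theta_m)=\sigma+W$, $V(\theta_{m-1})=\sigma-W$ and $E(\theta_{m-1})=E(\theta_m-d)$. Therefore

$$
\begin{aligned}
\Psi(\theta_m)-\Psi(\theta_{m-1})&=\cos\sigma\sin W+O(\kappa^2|d|)=\sin W+O(\kappa^2|d|),\\
\Psi(\theta_m)+\Psi(\theta_{m-1})&=\sin\sigma\cos W+2E(\theta_m)+O(\kappa^2|d|)=\sigma+2E(\theta_m)+O(\kappa^2|d|).
\end{aligned}
$$

Thus (10) becomes

$$
0\simeq\partial_jG_j(\theta_m)-p\sin W+\sigma^2+2E(\theta_m)\sigma .
$$

We add this to (9), sum over $j$, and use $\chi_m=X(\theta_m)$ and (6). The terms $p\sin W$ cancel, and

$$
h\simeq\bar e+P(\theta_m)+N(\theta_m)+\sum_j\Big(1-\cos p+\cos V(\theta_m)-\cos W+\sigma^2+2E(\theta_m)\sigma\Big). \tag{11}
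$$

*Step 2: the terms linear in $d$.* Averaging over the layers $m$ and $m-1$ gives $\cos V(\theta_m)\simeq\cos\sigma\cos W$. Hence

$$
\cos V(\theta_m)-\cos W\simeq-\tfrac12\sigma^2 .
$$

By (7), $N''=O(\kappa^3)$. The same averaging, together with the antiperiodicity of $N$, gives

$$
N(\theta_m)\simeq\tfrac12\big(N(\theta_m)-N(\theta_m-d)\big)\simeq\tfrac12N'(\theta_m)\,d .
$$

Also, $2E(\theta_m)\sigma=E(\theta_m)V'(\theta_m)\,d+O(\kappa^3d^2)$. Using (7) again, we find

$$
N(\theta_m)+2\sum_jE_j(\theta_m)\sigma^j\simeq-U'(\theta_m)P'(\theta_m)\,d .
$$

The nonnegative periodic function $P-\min P$ satisfies $P'(\theta_m)^2\le2\|P''\|_\infty\Pi\le2M\kappa^2\Pi$. The right side above is therefore $O(\kappa^2|d|\sqrt\Pi)=O(\kappa Q)$. Equation (11) reduces to

$$
h\simeq e_*+\Pi+\sum_j(1-\cos p^j)+\tfrac12\sum_j(\sigma^j)^2. \tag{12}
$$

*Step 3: coercivity in $d$.* Let $z_j=e^{-i\omega_j}-1$. By $H_2$,

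$$
\sigma^j=\frac\kappa{D_1}\operatorname{Im}\big(z_je^{i\theta_m}(1-e^{-id})\big)+O(\kappa^2|d|).
$$

We use $2(\operatorname{Im}z)^2=|z|^2-\operatorname{Re}z^2$ and $\sum_j|z_j|^2=D_1$, and get

$$
\tfrac12\sum_j(\sigma^j)^2=\frac{\kappa^2}{2D_1}(1-\cos d)+\frac{\kappa^2}{2D_1^2}\operatorname{Re}\Big(K_{n,m}\sum_jz_j^2\Big)+O(\kappa^3d^2).
$$

Here $K_{n,m}=K(\theta_m,\theta_{m-1})$, with

$$
K(\theta,\theta')=-\big(1+\cos(\theta-\theta')\big)e^{i(\theta+\theta')}.
$$

The gradient of $K$ at $(\theta_m,\theta_{m-1})$ is $O(|d|)$. By (8), $\theta_{n+e_j,m}=\theta_{n,m}-\omega_j+O(|s^j_m|)$. Consequently,

$$
K_{n+e_j,m}=e^{-2i\omega_j}K_{n,m}+O\big(|d|(|s_m|+|s_{m-1}|)+s_m^2+s_{m-1}^2\big).
$$

After multiplication by $\kappa^2$, the error is $O(\kappa\bar Q)$. By $H_1$, some $j$ satisfies $|e^{-2i\omega_j}-1|^2\ge1/(\nu M)$. It follows that $\kappa^2K\simeq0$, and (12) becomes

$$
h\simeq e_*+r^0,\qquad r^0=\Pi+\sum_j(1-\cos p^j)+\frac{\kappa^2}{2D_1}(1-\cos d).
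$$

*Step 4: absorption of the error.* Since $1-\cos y\ge2y^2/\pi^2$ on $[-\pi,\pi]$, we have $Q/(4\pi^2\nu)\le r^0\le CQ$. We have shown that $h-e_*-r^0$ is a divergence plus a term $\varepsilon$ with $|\varepsilon|\le C_1\kappa\bar Q$. The function $\bar Q-3Q$ is also a divergence, so we may take

$$
r=r^0+\varepsilon+C_1\kappa(\bar Q-3Q).
$$

Then $r\le C\bar Q$ and $r\ge r^0-3C_1\kappa Q$, which proves the lemma for small $\kappa$. All the divergences used above involve local functions bounded by $C$. ∎

*Proof of Theorem 2.1.* Statement 3 follows by summing Lemma 2.3 over $\Lambda$.

For $t\in\mathcal T$ we have $Q\equiv0$ on $\varphi^t$, and hence $r\equiv0$. If $\varphi'$ differs from $\varphi^t$ at finitely many sites, the divergences cancel, and

$$
\sum_x\big(h_x(\varphi')-h_x(\varphi^t)\big)=\sum_xr_x(\varphi')\ge0 .
$$

Equality forces $Q(\varphi')\equiv0$. By Lemma 2.5, $\varphi'-\varphi^{t'}$ is then constant for some $t'$. Comparing the two configurations far away gives $t'=t$ and $\varphi'=\varphi^t$. This proves statement 1.

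The energy per site of $\varphi^t$ is $e_*$, so statement 3 gives $e_0=e_*$. A divergence has zero mean under any invariant measure. A ground state measure therefore has $\int r=0$, so that $Q\equiv0$ almost surely. Lemma 2.5 now gives statement 2. ∎

## 3 On the construction of the hull function

### 3.1 Analytic norms and linear estimates

For $\rho>0$, let $\mathcal A_\rho$ be the Banach algebra of real functions on $\mathbb T$ with

$$
\|F\|_\rho=\sum_k|\hat F_k|e^{\rho|k|}<\infty .
$$

Translations are isometries of $\mathcal A_\rho$, and $\|\cdot\|_1$ controls the $C^2$ norm. In this section we assume $H_1$, and constants depend only on $M$, $\rho$ and $\nu$. We put

$$
a=\frac2{D_1},\qquad\mu=4a\kappa^2,\qquad\mathcal R=(\mathcal D+\mu)^{-1},\qquad
|F|_*=\kappa\|F\|_\rho+\sum_j\|\partial_jF\|_\rho .
$$

**Lemma 3.1.** *Let $F,\tilde F\in\mathcal A_\rho$, and let $g$ be $\sin\theta$ or $\cos2\theta$. Then*

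$$
|\mathcal R\partial_j^*F|_*\le C\|F\|_\rho,\qquad|\mathcal RF|_*\le C\kappa^{-1}\|F\|_\rho,
$$

$$
|\mathcal R(gF)|_*\le C\kappa^{-1}|F|_*,\qquad|F\tilde F|_*\le\kappa^{-1}|F|_*|\tilde F|_* .
$$

*Proof.* Since $\mu\ge2\kappa^2/\nu$, both $\kappa$ and $|e^{ik\omega_j}-1|$ are at most $C(D_k+\mu)^{1/2}$. This gives the first two bounds, coefficient by coefficient.

By $H_1$, we can write $g=\partial_j^*b$ for some $j$ and some trigonometric polynomial $b$ with $\|b\|_\rho\le C$. The identity

$$
gF=\partial_j^*\big(b\,F(\cdot-\omega_j)\big)+b\,\partial_jF
$$

then reduces the third bound to the first two. The last bound follows from the product rule for $\partial_j$. ∎

### 3.2 Correction of the approximate solution

**Proposition 3.2.** *Assume $H_1$. There are $\kappa_1,R>0$ such that, for $0<\kappa\le\kappa_1$, Equation (3) has an odd antiperiodic solution $U=\kappa a\sin\theta+w\in\mathcal A_\rho$ with $|w|_*\le R\kappa^2$.*

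*Proof.* Let $S_1(y)=\cos2y-1+2y^2$ and $S_2(y)=y-\sin y$. Since $\mathcal D(\kappa a\sin\theta)=2\kappa\sin\theta$, Equation (3) is equivalent to

$$
w=\mathcal R\Big(-4\kappa^3a^2\sin^3\theta+\mu\cos2\theta\;w-4\kappa\sin\theta\;w^2+2\kappa\sin\theta\;S_1(U)+\sum_j\partial_j^*S_2(\partial_jU)\Big). \tag{13}
$$

The right side preserves the odd antiperiodic functions. For the last term, this is clear from

$$
\partial_j^*S_2(\partial_jU)(\theta)=-\sum_\pm S_2\big(U(\theta\pm\omega_j)-U(\theta)\big).
$$

By Lemma 3.1, the first term of (13) has norm at most $R_0\kappa^2$ for some constant $R_0$. We take $R=2R_0$ and work in the ball $|w|_*\le R\kappa^2$, where $\|U\|_\rho\le C\kappa$. Lemma 3.1 bounds the other four terms, in order, by

$$
C\kappa|w|_*,\qquad C\kappa^{-1}|w|_*^2,\qquad C\|U\|_\rho^4,\qquad C\|U\|_\rho^3 .
$$

Each of these is $O(\kappa^3)$. The same estimates, applied to differences, give the Lipschitz constants $O(\kappa)$, $O(\kappa)$, $O(\kappa^2)$ and $O(\kappa^2)$ in the norm $|\cdot|_*$. For small $\kappa$, the right side of (13) is thus a contraction of the ball. ∎

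## 4 Control of the resonances

### 4.1 On the admissible fluxes

**Definition 4.1.** Given $B>0$, a flux $f$ belongs to $\mathcal F_B$ if $D_1D_2\ne0$ and if, for each $k\ge1$, either $D_k=0$ or $D_k\ge e^{-2Bk}$. A flux is *admissible* if it belongs to some $\mathcal F_B$.

Every $f\in\mathbb Q^\nu$ with $2f\notin\mathbb Z^\nu$ is admissible. So is every flux with a Diophantine component, and so are many Liouville fluxes. Since $D_k\ge16\operatorname{dist}(kf_1,\mathbb Z)^2$, we have

$$
\operatorname{Leb}\big([0,1]^\nu\setminus\mathcal F_B\big)\le\sum_{k\ge1}\tfrac12e^{-Bk}=\frac1{2(e^B-1)}. \tag{14}
$$

**Proposition 4.2.** *For every $B$ there are $M$ and $\kappa_2>0$, depending only on $B$ and $\nu$, such that $H_1$, $H_2$ and $H_3$ hold whenever $f\in\mathcal F_B$ and $0<\kappa\le\kappa_2$. The functions $U$ and $P$ are analytic, and $P=0$ if $f\notin\mathbb Q^\nu$.*

*Proof.* We have $D_1,D_2\ge e^{-4B}$. Proposition 3.2, with $\rho=B+1$, gives an odd solution $U$ that satisfies $H_2$ for a suitable $M$.

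The function $Y=-\kappa\cos\theta\sin2U$ is odd and $\pi$-periodic, and $\|Y\|_{B+1}\le C\kappa^2$. In particular $\hat Y_0=0$. We set

$$
E_j=\sum_{D_k>0}\frac{e^{-ik\omega_j}-1}{D_k}\,\hat Y_ke^{ik\theta},\qquad
P=\sum_{k\ne0,\ D_k=0}\frac{\hat Y_k}{ik}\,e^{ik\theta}. \tag{15}
$$

These functions solve (4). The multiplier in $E_j$ has modulus at most $D_k^{-1/2}\le e^{B|k|}$. Hence $\|E_j\|_1+\|P\|_1\le C\kappa^2$, which gives $H_3$. If $f\notin\mathbb Q^\nu$, the sum defining $P$ is empty. ∎

### 4.2 On the pinning potential at dyadic fluxes

We now take $\nu=1$ and drop the index $j$.

**Proposition 4.3.** *Let $f$ be rational, with reduced denominator $q=2^l\ge4$. There is a real number $A\ne0$ such that, in the $C^2$ norm,*

$$
P(\theta)=A\kappa^q\cos q\theta+O(\kappa^{q+1})\qquad\text{as }\kappa\to0 .
$$

*Proof.* For odd $k$, the numbers $D_k$ are bounded away from zero. Hence $\mathcal D$ is invertible on the antiperiodic part of every $\mathcal A_\rho$. By the implicit function theorem, for small $\kappa$ Equation (3) has exactly one antiperiodic solution in a fixed neighbourhood of $0$, and this solution is analytic in $\kappa$. It coincides with $U$.

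By induction, the coefficient of $\kappa^k$ in $U$ is a trigonometric polynomial of degree at most $k$. As in the passage to the semi-standard map [6], we keep only its harmonic $e^{ik\theta}$. This operation respects products, sends $\kappa e^{i\theta}$ to a formal variable $z$, and sends $\kappa e^{-i\theta}$ to $0$.

It transforms $U$ into a series $u=\sum_{k\text{ odd}}u_kz^k$. With $J=\sin\partial u=\sum_{k\text{ odd}}J_kz^k$, we obtain

$$
\partial^*J=-iz\cos2u,\qquad\partial u=\arcsin J. \tag{16}
$$

Here $\partial^*$ and $\partial$ multiply $z^k$ by $\zeta^k-1$ and $\zeta^{-k}-1$, where $\zeta=e^{i\omega}$. The same operation sends $Y$ to $-\frac z2\sin2u$.

The function $P$ is even and has only harmonics that are multiples of $q$. By (15), it is enough to prove that the coefficient of $z^{q-1}$ in $\sin2u$ is not zero.

All coefficients lie in $\mathbb Q(\zeta)$, which contains $i$. Let $\operatorname{val}$ extend the $2$-adic valuation to this field, with $\operatorname{val}2=1$. For odd $k$ we have

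$$
\operatorname{val}(\zeta^{\pm k}-1)=\epsilon:=2/q\le\tfrac12 .
$$

We give the monomial $cz^k$ the *weight* $\operatorname{val}c+k(1+\epsilon)$. Weights add under multiplication.

Let $\beta(k)$ be the sum of the binary digits of $k$. Legendre's formula $\operatorname{val}r!=r-\beta(r)$ has two consequences:

- The nonzero coefficients of $y^r$ in $\cos2y$ and $\sin2y$ have valuation $\beta(r)$.
- For odd $r$, the coefficient $2^{1-r}r^{-1}\binom{r-1}{(r-1)/2}$ of $y^r$ in $\arcsin y$ has valuation $\beta(r)-r$.

If $k_1,\dots,k_r$ are odd and have sum $k$, then $k=r+\sum_a(k_a-1)$. The subadditivity of $\beta$ gives

$$
\sum_a\beta(k_a)\ge\beta(k)+r-\beta(r). \tag{17}
$$

We claim that, for odd $k$, the monomial $u_kz^k$ has weight exactly $\beta(k)-\epsilon$. We also claim that $J_kz^k$ has weight $1$ if $k=1$, and weight greater than $\beta(k)$ if $k\ge3$. The case $k=1$ is immediate from (16).

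Let $k\ge3$, and assume the claims for smaller indices. By the first equation in (16), each term of $J_kz^k$ contains a product $u_{k_1}\cdots u_{k_r}$ with $r\ge2$ and $\sum_ak_a=k-1$. By (17), its weight is at least

$$
1+\beta(r)+\sum_a\big(\beta(k_a)-\epsilon\big)\ge1+\beta(k-1)+r(1-\epsilon)>\beta(k).
$$

By the second equation in (16), each term of $u_kz^k$ contains a product $J_{k_1}\cdots J_{k_r}$ with $\sum_ak_a=k$. Its weight is at least

$$
\beta(r)-r+\sum_a\beta(k_a)-\epsilon\ge\beta(k)-\epsilon .
$$

The single term in which all $k_a=1$ has weight exactly $\beta(k)-\epsilon$. Every other term has larger weight, because it contains some $J_{k_a}$ with $k_a\ge3$. This proves the claims.

Finally, consider the terms of degree $k$ in $\sin2u$. The term $2u_kz^k$ has weight $\beta(k)+1-\epsilon$. By (17), a term with $r\ge3$ factors has weight at least $\beta(k)+r(1-\epsilon)$, which is larger. The coefficient of $z^k$ is therefore nonzero for every odd $k$, and in particular for $k=q-1$. ∎

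## 5 Application of the theorem to weakly coupled layers

Given $B$, let $\kappa_B$ be the smaller of the thresholds in Proposition 4.2 and in Theorem 2.1, the latter taken with the constant $M$ of Proposition 4.2.

### 5.1 Irrational fluxes

**Theorem 5.1.** *Let $f\in\mathcal F_B\setminus\mathbb Q^\nu$ and $0<\kappa\le\kappa_B$. There is a real analytic hull function $U$ such that $\varphi^t$ is a ground state for every $t\in\mathbb T$. There is exactly one ground state measure, namely the law of the bond variables of $\varphi^t$ with $t$ uniformly distributed. Moreover,*

$$
e_0=\bar e=-\frac{\kappa^2}{D_1}+O(\kappa^3).
$$

*In particular, for almost every flux these conclusions hold for all small $\kappa$. The set of fluxes in $[0,1]^\nu$ for which they hold at a given $\kappa$ has measure tending to $1$ as $\kappa\to0$.*

*Proof.* By Proposition 4.2, Theorem 2.1 applies with $P=0$, so that $\mathcal T=\mathbb T$. The lattice translations act on $t$ by rotations, and one of these rotations is irrational. Hence Lebesgue measure is the only invariant law for $t$.

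Proposition 3.2 gives $\|\partial_jw\|_\rho=O(\kappa^2)$, and therefore also $\hat w_{\pm1}=O(\kappa^2)$. It follows that

$$
\sum_j\langle1-\cos V_j\rangle=\frac{\kappa^2}{D_1}+O(\kappa^3),\qquad
\langle\cos X\rangle=\langle\sin\theta\sin2U\rangle=\frac{2\kappa}{D_1}+O(\kappa^2).
$$

This gives the expansion of $e_0$. The last two assertions follow from (14). ∎

**Remark 5.2.** Let $\nu=1$ and $0<f<1$. The vorticity of a plaquette is

$$
\frac1{2\pi}\Big([\chi_{n+1,m}]-[\chi_{n,m}]-[v_{n,m+1}]+[v_{n,m}]+\omega\Big).
$$

Since $X$ fixes $\pi$, for $\varphi^t$ this equals $([\theta-\omega]-[\theta]+\omega)/2\pi$, with $\theta=t-\omega n+\pi m$. The vortices in each row thus form a Sturmian sequence of density $f$, and consecutive rows are staggered. As $t$ varies, the vortices move along the rows through an analytic family of ground states. This is the sliding observed in [15, 16].

### 5.2 Rational fluxes

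**Theorem 5.3.** *Let $f\in\mathbb Q^\nu$ with $2f\notin\mathbb Z^\nu$. For all small $\kappa$, the ground state measures are exactly the invariant measures carried by the bond variables of the $\varphi^t$, where $t$ minimizes the pinning potential (15). These configurations are ground states.*

*If $\nu=1$ and $f$ has reduced denominator $q=2^l\ge4$, there are exactly $q$ such values of $t$. The corresponding bond configurations are translates of one another, and the ground state measure is unique.*

*Proof.* The flux is admissible, so Proposition 4.2 and Theorem 2.1 apply. Conversely, any invariant measure carried by these configurations has $r\equiv0$ in Lemma 2.3, and hence mean energy $e_0$.

In the dyadic case, $P$ has period $2\pi/q$. By Proposition 4.3, it has exactly one minimizer in each period when $\kappa$ is small. The translations act on $t$ by all the multiples of $2\pi/q$. ∎

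### 5.3 Generic fluxes

Proposition 3.2 provides the equilibria $\varphi^t$ for every flux that satisfies $H_1$. We finish by showing that their minimality does depend on the arithmetic of $f$.

Let $\nu=1$, fix $M$, and let $I$ be the open set of fluxes with $D_1,D_2>1/M$. For $f\in I$, let $U_f$ be given by Proposition 3.2 with $\rho=1$, and let $\bar e(f)$ be its mean energy.

**Theorem 5.4.** *For every $f$ in a residual subset of $I$, there are arbitrarily small values of $\kappa$ for which none of the configurations $\varphi^t$ is a ground state.*

*Proof.* Let $f_0\in I$ have reduced denominator $2^l\ge4$, and fix a small $\kappa$. By the local uniqueness noted in the proof of Proposition 4.3, $U_{f_0}$ is the hull function used in Theorem 5.3. Its pinning potential is nonzero and has zero average. Hence there is a configuration $\varphi$ whose energy per site at flux $f_0$ is $e_*<\bar e(f_0)$.

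The functions $U_f$ are $O(\kappa)$ in $\mathcal A_1$, so they form a precompact set in $\mathcal A_{1/2}$. Every limit point as $f\to f_0$ solves (3) at flux $f_0$, and equals $U_{f_0}$ by local uniqueness. Thus $\bar e(f)\to\bar e(f_0)$.

Put $\delta=2\pi(f-f_0)$, take an integer $L\ge1$, and define

$$
\varphi'_{n,m}=\varphi_{n,m}+\delta\,n\,(m\bmod L),\qquad m\bmod L\in\{0,\dots,L-1\}.
$$

At flux $f$, this configuration has the same $\chi$ as $\varphi$ has at flux $f_0$, except in one row out of every $L$. Each $v$ changes by at most $|\delta|L$. The energy per site of $\varphi'$ is therefore at most

$$
e_*+|\delta|L+2\kappa/L .
$$

We choose $L$ large, and then $f$ close to $f_0$, so that this bound is less than $\bar e(f)$.

If $f$ is irrational, every $\varphi^t$ has energy per site $\bar e(f)$, by equidistribution. Replacing $\varphi^t$ by $\varphi'$ inside a large square then lowers the energy, because the boundary cost is of lower order than the area. So no $\varphi^t$ is a ground state.

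For each integer $k\ge1$, we apply this argument at every dyadic $f_0\in I$ with some $\kappa<1/k$. The resulting neighbourhoods form an open dense set $O_k\subset I$. The irrational points of $\bigcap_kO_k$ form the required residual set. ∎
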